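\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sha}{\mathcal A}
\newcommand{\shb}{\mathcal B}
\newcommand{\she}{\mathcal E}
\newcommand{\shi}{\mathcal I}
\newcommand{\shn}{\mathcal N}
\newcommand{\sho}{\mathcal O}
\newcommand{\shp}{\mathcal P}
\newcommand{\shq}{\mathcal Q}
\newcommand{\shu}{\mathcal U}
\newcommand{\stka}{\mathsf A}
\newcommand{\stkb}{\mathsf B}
\newcommand{\stkc}{\mathsf C}
\newcommand{\stke}{\mathsf E}
\newcommand{\stkg}{\mathsf G}
\newcommand{\stkm}{\mathsf M}
\newcommand{\Mod}{\mathsf{Mod}}
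\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Tors}{\mathsf{Tors}}
\newcommand{\shHom}{\mathcal Hom}
\newcommand{\shEnd}{\mathcal End}
\newcommand{\shIsom}{\mathcal Isom}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sp}{Sp}

\title[Microdifferential algebroids by symbol calculus]{The classification of microdifferential algebroids by symbol calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex contact manifold and $Y$ its symplectification. D'Agnolo and Polesello proved that $H^2(Y;\C^\times)$ classifies both the microdifferential algebroids and the stacks of twisted microdifferential modules on $X$, and that $H^1(Y;\C^\times)$ is the Picard group of Kashiwara's algebroid.

We give a short proof of these results. The main step, the local freeness of invertible bimodules, is reduced to the fact that a non-zero space of holomorphic germs which is stable under differentiation contains a unit. The cohomology classes are then read off from symbols. No theory of coherent or holonomic modules is used.
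\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The microdifferential operators of Sato, Kawai and Kashiwara \cite{SKK73} form a sheaf of algebras on the projective cotangent bundle of a complex manifold. Darboux charts carry this sheaf to small open subsets of any complex contact manifold $X$, and the algebras which locally arise in this way are called $\she$-algebras. They need not patch to an algebra on $X$. Kashiwara \cite{Kas96} showed that they do patch in a weaker sense, to a canonical algebroid $\stke_X$.

There are two natural ways of twisting this construction. A linear stack which is locally equivalent to $\stke_X$ is called an \emph{$\she$-algebroid}. A linear stack which is locally equivalent to the stack of modules $\Mod(\stke_X)$ is called a \emph{stack of twisted $\she$-modules}. Denote by $\gamma\colon Y\to X$ the symplectification. In Theorems~\ref{thm:morita} and~\ref{thm:class} we give a new proof of the following results of D'Agnolo and Polesello \cite{DP15}.
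\begin{itemize}
\item[(i)] For $\she$-algebroids $\stka$ and $\stkb$, one has $\stka\approx\stkb$ if and only if $\Mod(\stka)\approx\Mod(\stkb)$.
\item[(ii)] Each stack of twisted $\she$-modules is equivalent to $\Mod(\stka)$ for some $\she$-algebroid $\stka$.
\item[(iii)] There is a canonical bijection between $H^2(Y;\C^\times)$ and the $\she$-algebroids on $X$, taken up to equivalence or up to Morita equivalence.
\item[(iv)] The isomorphism classes of invertible $\stke_X$-bimodules form a group isomorphic to $H^1(Y;\C^\times)$.
\end{itemize}

The proof in \cite{DP15}, the only one we know of, rests on a theorem of Kashiwara on invertible bimodules \cite[\S4.3]{DP15}. Morita theory shows that such a bimodule is coherent and flat on one side. A study of lattices and their duals shows that it is locally free outside a set of codimension two. On the complement of this set, the classification of simple holonomic modules provides local generators which are unique up to a constant. These patch because the complement is locally simply connected, and they extend across the exceptional set by a vanishing theorem for local cohomology.

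We differentiate instead. Let $u\colon\alpha\to\beta$ and $v\colon\beta\to\alpha$ be germs of morphisms between two objects whose endomorphisms form $\she$-algebras. If $z\in\shEnd(\alpha)$ and $z'\in\shEnd(\beta)$ have the same principal symbol, the identity
\[
[z,vu]=(zv-vz')\,u+v\,(z'u-uz)
\]
shows that the principal symbols of all the products $vu$ span a space stable under differentiation. If this space is not zero, some $vu$ is therefore invertible, and $\alpha\simeq\beta$. This is Proposition~\ref{pr:rigid}. It yields (i) and (ii) without any description of the automorphisms of an $\she$-algebra, and without the Morita theorem.

For (iii) and (iv) we do need the local form of automorphisms. We obtain it by solving linear differential equations in one variable at a time. The passage to $Y$ is made at the level of symbols, so that operators of complex order never have to be compared in different charts.

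We take for granted the basic rules of symbol calculus (\S\ref{ss:calculus}), the glueing of stacks and gerbes (Proposition~\ref{pr:glue}), the local existence of quantized contact transformations, and the existence of $\stke_X$. All of these are also assumed in \cite{DP15}, and no result of that paper is used without proof.

\smallskip

Section~\ref{se:stacks} fixes the language of stacks. Section~\ref{se:micro} contains the local results on $\she$-algebras. Section~\ref{se:results} deduces (i)--(iv). Appendix~\ref{se:norm} proves the one classical estimate that we need.

\smallskip

Several ingredients come from earlier work. The spectral argument of Lemma~\ref{le:symbol}, the recovery of an algebroid from its modules of rank one, and the plan of comparing auto-equivalences with local systems on $Y$ are taken from \cite{DP15}. The statement of Proposition~\ref{pr:normal} is classical (see \cite{Kas96} and \cite[\S4.2]{DP15}, and \cite{DS76} for the $C^\infty$ case). Its proof by successive conjugations follows a standard method of \cite{SKK73}, based on the norm of \cite{BK67}. The functions $s$ that we attach to an automorphism are an integrated version of the closed one-form used in \cite{Bou99} to classify formal $\she$-algebras, and in \cite{Pol15} to classify $\she$-algebroids with trivial graded. Finally, the argument of Proposition~\ref{pr:rigid} is modelled on the usual proof that the Weyl algebra is simple. It is also related to the Poisson structure on the graded of a Harish-Chandra bimodule (see for example \cite{Los18}), although here no filtration on the bimodule is given in advance.

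\subsection*{Convention}
Algebras, linear stacks and their morphisms are over $\C$. We write $\approx$ for equivalence of stacks, and $\ad(a)(b)=aba^{-1}$. Questions of universes are ignored.

\section{Stacks and algebroids}\label{se:stacks}

This section only recalls general notions. References are \cite{Gir71,Bre94} and \cite[Chapter~19]{KS06}; algebroids were introduced in \cite{Kon01}. Let $Z$ be a manifold.

\subsection{Glueing}

A stack of $2$-groups is a monoidal stack in which all objects and morphisms are invertible. We need two examples: the stack $\Aut(\stkc)$ of auto-equivalences of a linear stack $\stkc$, and the stack $\Tors_Z$ of torsors under the constant sheaf $\C^\times_Z$.

Let $\stkg$ be a stack of $2$-groups and $\shu=\{U_i\}$ an open cover of $Z$, with intersections $U_{ij}$, $U_{ijk}$, and so on. A cocycle is a family of objects $g_{ij}\in\stkg(U_{ij})$ with isomorphisms $g_{ij}g_{jk}\isoto g_{ik}$ on $U_{ijk}$ which are associative on $U_{ijkl}$. Two cocycles $g,g'$ are equivalent if there are $e_i\in\stkg(U_i)$ and isomorphisms $g'_{ij}e_j\isoto e_ig_{ij}$ compatible with these data. Denote by $H^1(\shu;\stkg)$ the pointed set of equivalence classes. It is unchanged by a monoidal equivalence of $\stkg$.

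\begin{proposition}[\cite{Gir71,Bre94}]\label{pr:glue}
Glueing gives the following bijections of pointed sets, compatible with refinement of $\shu$.
\begin{itemize}
\item[(a)] $H^1(\shu;\Aut(\stkc))$ is the set of equivalence classes of linear stacks which are equivalent to $\stkc$ on each $U_i$.
\item[(b)] $H^1(\shu;\Tors_Z)$ is the set of classes in $H^2(Z;\C^\times)$ which are trivial on each $U_i$.
\end{itemize}
\end{proposition}

In (a), the $g_{ij}$ are the transition functors between local trivializations. In (b), one represents a class by a gerbe banded by $\C^\times$ and chooses an object on each $U_i$; the $g_{ij}$ are the torsors of isomorphisms between these objects.

\subsection{Algebroids and their modules}\label{ss:modules}

An algebroid is a linear stack $\stka$ which locally has objects, any two of them being locally isomorphic. On an open set where it has an object $\alpha$, it is the stack associated with the algebra $\sha=\shEnd(\alpha)$, regarded as a prestack with one object. A fully faithful functor between algebroids is an equivalence.

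The stack $\Mod(\stka)$ consists of the linear functors from $\stka$ to sheaves of vector spaces. Two algebroids are Morita equivalent if they have equivalent stacks of modules. The Yoneda functor
\[
h\colon\stka^\op\to\Mod(\stka),\qquad h(\alpha)=\shHom(\alpha,\cdot),
\]
is fully faithful. Evaluation at $\alpha$ locally identifies $\Mod(\stka)$ with the stack $\Mod(\sha)$ of left $\sha$-modules, and $h(\alpha)$ with $\sha$.

An $\stka$-bimodule is a linear functor $\shp\colon\stka^\op\to\Mod(\stka)$. It acts on $\Mod(\stka)$ by the tensor product, which is locally the usual one over $\sha$, and one has
\begin{equation}\label{eq:tensor}
\shp\otimes_\stka h(\alpha)\simeq\shp(\alpha),\qquad
(\shp\otimes_\stka\shq)(\alpha)=\shp\otimes_\stka\shq(\alpha).
\end{equation}
The unit bimodule is $h$. A bimodule is invertible if it has a two-sided inverse for $\otimes_\stka$, up to isomorphism.

\section{Microdifferential operators}\label{se:micro}

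Let $X$ be a complex contact manifold of dimension $2n-1$. Its symplectification $\gamma\colon Y\to X$ is a principal $\C^\times$-bundle with a homogeneous symplectic form. We denote by $\sho_X(m)\subset\gamma_*\sho_Y$ the sheaf of functions homogeneous of degree $m$.

\subsection{Symbol calculus}\label{ss:calculus}

References for this subsection are \cite{SKK73,Sch85,Kas03}. A section of the sheaf $\she(m)$ on $P^*\C^n$ is a series $P=\sum_{k\ge0}p_{m-k}(x,\xi)$, where $p_j$ is holomorphic and homogeneous of degree $j$ in $\xi$, and where $|p_{m-k}|\le c^{k+1}k!$ on each compact set for some constant $c$. The product on $\she=\bigcup_{m\in\Z}\she(m)$ is
\begin{equation}\label{eq:leibniz}
PQ=\sum_{\rho\in\mathbb N^n}\frac1{\rho!}\,\partial_\xi^\rho P\cdot\partial_x^\rho Q,
\end{equation}
where the dot is the pointwise product of series. Set $\sigma_m(P)=p_m$. The principal symbol $\sigma(P)$ of a non-zero germ is its highest non-zero component, and the degree of that component is the order of $P$. Write $D_i$ for the operator given by the series $\xi_i$, and set $\{\varphi,\psi\}=\sum_i(\partial_{\xi_i}\varphi\,\partial_{x_i}\psi-\partial_{x_i}\varphi\,\partial_{\xi_i}\psi)$. We use three standard facts.
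\begin{itemize}
\item[(E1)] One has $\sigma(PQ)=\sigma(P)\sigma(Q)$, so the stalks of $\she$ have no zero divisors. For $P\in\she(m)$ and $Q\in\she(l)$, one has $[P,Q]\in\she(m+l-1)$ and $\sigma_{m+l-1}([P,Q])=\{\sigma_m(P),\sigma_l(Q)\}$.
\item[(E2)] A non-zero germ $P$ at $p$ is invertible if and only if $\sigma(P)$ does not vanish at one, and hence every, point of $\gamma^{-1}(p)$.
\item[(E3)] One has $[P,D_i]=-\partial_{x_i}P$ and $[P,x_i]=\partial_{\xi_i}P$. In particular, the center of $\she$ is $\C$.
\end{itemize}

An \emph{$\she$-algebra} on an open subset of $X$ is a sheaf of algebras $\sha$ which is locally isomorphic to the pull-back of $\she$ by a contact embedding into $P^*\C^n$. We call such an isomorphism a \emph{chart}. It provides homogeneous symplectic coordinates $(x;\xi)$ on $Y$, a filtration $\sha(m)$, and epimorphisms $\sigma_m\colon\sha(m)\to\sho_X(m)$. A chart is \emph{centered at $p$} if $p=(0;[1:0:\dots:0])$. This can be arranged by an affine change of the coordinates $x$, and then $D_1$ is invertible near $p$.

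\subsection{Invariance of symbols}

\begin{lemma}\label{le:symbol}
Let $\sha$ and $\shb$ be $\she$-algebras on the same open set, each with a chart. Every algebra isomorphism $f\colon\sha\to\shb$ satisfies $f(\sha(m))=\shb(m)$ and $\sigma_m\circ f=\sigma_m$. In particular, order and symbols do not depend on the chart.
\end{lemma}

\begin{proof}
For a germ $P$ at $p$, let $\Sp(P)$ be the set of $c\in\C$ such that $P-c$ is not invertible. Clearly $\Sp(fP)=\Sp(P)$. By (E2), this set is $\emptyset$ or $\C$ if $P$ has positive order. Otherwise it is contained in $\{\sigma_0(P)(p)\}$, with equality if the germ $\sigma_0(P)$ is not constant. In the latter case we conclude that $fP\in\shb(0)$ and $\sigma_0(fP)(p)=\sigma_0(P)(p)$. Such germs span $\sha(0)_p$, as one sees by writing $P=(P+x_1)-x_1$. The same applies to $f^{-1}$ and to every $p$. Hence $f(\sha(0))=\shb(0)$ and $\sigma_0\circ f=\sigma_0$. Taking kernels gives $f(\sha(-1))=\shb(-1)$.

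Let $D\in\sha_p$ be invertible of order one, so that $\sha(m)=\sha(0)D^m$ near $p$. Since $\shb(-1)=\shb(0)(fD)^{-1}$, the operator $fD$ has order one. Therefore $f(\sha(m))=\shb(m)$. Put $\varphi=\sigma_1(fD)-\sigma_1(D)$. By (E1),
\[
\partial_{\xi_i}\varphi=\{\varphi,x_i\}=\sigma_0(f[D,x_i])-\sigma_0([D,x_i])=0
\]
for all $i$. As $\varphi$ is homogeneous of degree one, it vanishes. Thus $f$ preserves $\sigma_m$ on $\sha(0)D^m$.
\end{proof}

\subsection{Rigidity}

The next statement is the main point of this paper.

\begin{proposition}\label{pr:rigid}
Let $\alpha$ and $\beta$ be objects of a linear stack near $p\in X$, such that $\sha=\shEnd(\alpha)$ and $\shb=\shEnd(\beta)$ are $\she$-algebras. Suppose that there are germs $u\colon\alpha\to\beta$ and $v\colon\beta\to\alpha$ at $p$ with $vu\ne0$. Then $\alpha\simeq\beta$ near $p$.
\end{proposition}

\begin{proof}
(a) At any point where $vu$ is invertible, $u$ is an isomorphism. Indeed, $u$ has the left inverse $(vu)^{-1}v$. Then $u(vu)^{-1}v$ is a non-zero idempotent in a stalk of $\shb$, and it equals $1$ by (E1).

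\smallskip
(b) Fix a chart of $\sha$ and a point $y\in\gamma^{-1}(p)$. Let $J\subset\sho_{Y,y}$ be the vector space spanned by the symbols $\sigma(vu)$, for all pairs of germs $u,v$ at $p$ with $vu\neq0$. We claim that $J$ is stable under partial derivatives.

Take such a pair, and let $m$ be the order of $vu$. Let $z\in\sha$ be one of the operators $x_i,D_i$, and let $d$ be its order. Choose $z'\in\shb(d)_p$ with $\sigma_d(z')=\sigma_d(z)$, and set
\[
u'=z'u-uz,\qquad v'=zv-vz',\qquad\text{so that}\qquad [z,vu]=v'u+vu'.
\]
In a small connected neighborhood $V$ of $p$, the open set $V'$ where $\sigma_m(vu)\ne0$ is dense. On $V'$ the morphism $u$ is invertible by (E2) and (a), and
\[
vu'=vu\,(u^{-1}z'u-z).
\]
Lemma~\ref{le:symbol}, applied to $b\mapsto u^{-1}bu$, shows that the last factor lies in $\sha(d-1)$. So the components of $vu'$ of degree at least $m+d$ vanish over $V'$, and by continuity over $V$. Thus $vu'\in\sha(m+d-1)$. The same holds for $[z,vu]$, and hence for $v'u$. By (E1),
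\[
\{\sigma(z),\sigma(vu)\}=\sigma_{m+d-1}(v'u)+\sigma_{m+d-1}(vu').
\]
Each term on the right is either zero or one of the symbols spanning $J$. Since $\{\xi_i,\cdot\}=\partial_{x_i}$ and $\{x_i,\cdot\}=-\partial_{\xi_i}$, the claim follows.

\smallskip
(c) By assumption $J\ne0$. A non-zero holomorphic germ has a derivative, of some order, which does not vanish at $y$. By (b), some element of $J$ does not vanish at $y$, and so neither does one of the symbols $\sigma(vu)$. For this pair $vu$ is invertible at $p$, and (a) applies.
\end{proof}

\subsection{Automorphisms}

We now work in a chart centered at $p$. For small $\varepsilon>0$, let $K$ be the compact set defined by $\xi_1=1$, $|x_i|\le\varepsilon$ for $i\ge1$, and $|\xi_j|\le\varepsilon$ for $j\ge2$. The norm of Boutet de Monvel and Kr\'ee \cite{BK67} of $P\in\she(m)_p$ is
\[
\|P\|_m=\sum_{k,\mu,\nu}\frac{2\,(2n)^{-k}\,k!}{(|\mu|+k)!\,(|\nu|+k)!}\,
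\sup_K|\partial_x^\mu\partial_\xi^\nu p_{m-k}|\;\varepsilon^{2k+|\mu|+|\nu|}.
\]
It is a non-decreasing function of $\varepsilon$, finite for small $\varepsilon$ by the Cauchy inequalities. It satisfies (see Appendix~\ref{se:norm})
\begin{equation}\label{eq:norm}
\|PQ\|_{m+l}\le\|P\|_m\|Q\|_l.
\end{equation}
The terms with $\mu=\nu=0$ give $\sup_K|p_{m-k}|\le\|P\|_m(2n/\varepsilon^2)^kk!$. Hence a series $\sum_jP_j$ with $\sum_j\|P_j\|_0<\infty$ converges, locally uniformly in each degree, to a section of $\she(0)$ near $p$.

\begin{lemma}\label{le:ode}
Let $w$ be one of the variables $x_1,\dots,x_n,\xi_2,\dots,\xi_n$, let $d\in\{0,1\}$ be its degree, and let $C\in\she(-d)_p$. There is an invertible $P\in\she(0)_p$ with $\partial_wP=CP$, such that $\partial_{w'}P=0$ for every variable $w'\ne w$ with $\partial_{w'}C=0$.
\end{lemma}

\begin{proof}
Let $I\colon\she(-d)_p\to\she(0)_p$ be termwise integration in $w$, starting from $w=0$. Then
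\[
\|IR\|_0\le2\varepsilon\|R\|_{-d}.
\]
Indeed, a term of $\|IR\|_0$ with no derivative in $w$ is at most $\varepsilon$ times the term of $\|R\|_{-d}$ with the same indices. Any other term is at most $\varepsilon$ times the term of $\|R\|_{-d}$ with one derivative in $w$ fewer.

Choose $\varepsilon$ with $2\varepsilon\|C\|_{-d}<1$, and put $P_0=1$ and $P_{j+1}=I(CP_j)$. By \eqref{eq:norm} the norms $\|P_j\|_0$ decrease geometrically. The sum $P=\sum_jP_j$ satisfies $\partial_wP=CP$. It equals $1$ on $w=0$, so it is invertible at $p$. If $\partial_{w'}C=0$, then $\partial_{w'}P_j=0$ by induction on $j$.
\end{proof}

For $\lambda\in\C$, set
\begin{equation}\label{eq:theta}
\theta_\lambda(P)=\sum_{j\ge0}\binom\lambda j\,\xi_1^{-j}\cdot\partial_{x_1}^jP.
\end{equation}
This is conjugation by any local branch of $\xi_1^\lambda$ for the product \eqref{eq:leibniz}. Neither the associativity of that product nor the estimate \eqref{eq:norm} requires integer degrees, so $\theta_\lambda$ is an automorphism of $\she$ near $p$. It sends $x_1$ to $x_1+\lambda D_1^{-1}$ and fixes $x_2,\dots,x_n,D_1,\dots,D_n$. For $\lambda\in\Z$ it equals $\ad(D_1^\lambda)$.

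\begin{proposition}\label{pr:normal}
Every algebra automorphism $f$ of $\she$ defined near $p$ is, on a smaller neighborhood, of the form $\ad(a)\circ\theta_\lambda$ with $a\in\she^\times$ and $\lambda\in\C$.
\end{proposition}

\begin{proof}
(a) We first compose $f$ with inner automorphisms so that it fixes $D_1,\dots,D_n,x_2,\dots,x_n$, one after the other. Let $z$ be a member of this list, and suppose that $f$ fixes the preceding ones. Let $w$ be the variable with $[\,\cdot\,,z]=\pm\partial_w$, and $d$ its degree. By Lemma~\ref{le:symbol}, $C=f(z)-z$ lies in $\she(-d)$. It commutes with each preceding $z'$, because $[f(z),z']=f([z,z'])$ and $[z,z']$ is a scalar. By (E3) and Lemma~\ref{le:ode}, applied to $\pm C$, there is an invertible $P$ which commutes with these $z'$ and satisfies $[P,z]=CP$. This equation means $PzP^{-1}=f(z)$. So $\ad(P^{-1})\circ f$ fixes $z$ and its predecessors.

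\smallskip
(b) For the same reason, $f(x_1)-x_1\in\she(-1)$ now commutes with the whole list. By (E3) it has the form $\sum_{k\ge1}c_k\xi_1^{-k}$, with $c_k\in\C$. Put
\[
\lambda=c_1,\qquad R=\sum_{k\ge2}\frac{c_k}{1-k}\,\xi_1^{1-k}\in\she(-1).
\]
The series $e^R$ converges by \eqref{eq:norm}. The automorphism $\ad(e^R)\circ\theta_\lambda$ fixes the list, and sends $x_1$ to $x_1+\partial_{\xi_1}R+\lambda D_1^{-1}=f(x_1)$.

\smallskip
(c) It remains to see that an automorphism $g$ fixing all the $x_i$ and $D_i$ is the identity. Suppose that $g-\id$ maps $\she(0)$ into $\she(-k)$, where $k\ge1$; this holds for $k=1$ by Lemma~\ref{le:symbol}. As $g$ fixes $D_1$, the map $g-\id$ sends $\she(-1)$ into $\she(-k-1)$. Hence
\[
\delta(\sigma_0(P))=\xi_1^k\,\sigma_{-k}(gP-P)
\]
defines a $\C$-linear derivation $\delta$ of the sheaf $\sho_X$ near $p$. It kills the local coordinates $t=(x_1,\dots,x_n,\xi_2/\xi_1,\dots,\xi_n/\xi_1)$ of $X$. Writing a germ at any point $q$ as $\varphi=\varphi(q)+\sum_i(t_i-t_i(q))\varphi_i$, we find $\delta(\varphi)(q)=0$. So $\delta=0$, and $g-\id$ maps $\she(0)$ into $\she(-k-1)$. By induction $g$ is the identity on $\she(0)$, and hence on each $\she(m)=\she(0)D_1^m$.
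\end{proof}

\subsection{Symbols of automorphisms}

\begin{definition}
Let $f$ be an automorphism of an $\she$-algebra $\sha$ on $U\subset X$. Denote by $S(f)$ the sheaf on $\gamma^{-1}(U)$ of nowhere vanishing holomorphic functions $s$ such that
\begin{equation}\label{eq:S}
\sigma_{m-1}(fP-P)=s^{-1}\{s,\sigma_m(P)\}
\end{equation}
for all $m$ and all germs $P$ of $\sha(m)$.
\end{definition}

By Lemma~\ref{le:symbol} this makes sense, and $S(gfg^{-1})=S(f)$ for any isomorphism $g\colon\sha\to\shb$ of $\she$-algebras.

\begin{lemma}\label{le:S}
The sheaf $S(f)$ is a $\C^\times$-torsor. One has
\[
S(fg)=S(f)\,S(g),\qquad S(\ad(a))=\C^\times\sigma(a),
\]
and in a chart $S(\theta_\lambda)$ consists of the branches of the functions $c\,\xi_1^\lambda$, $c\in\C^\times$.
\end{lemma}

\begin{proof}
The quotient of two solutions of \eqref{eq:S} has zero bracket with all the $x_i$ and $\xi_i$, so it is locally constant. The left-hand side of \eqref{eq:S} is additive under composition of automorphisms, since $\sigma_m(gP)=\sigma_m(P)$. The right-hand side is additive under multiplication of the functions $s$. Thus $S(f)S(g)\subset S(fg)$. The identity $\ad(a)P-P=[a,P]a^{-1}$ gives $\sigma(a)\in S(\ad(a))$, and \eqref{eq:theta} gives $\xi_1^\lambda\in S(\theta_\lambda)$. By Proposition~\ref{pr:normal}, every $S(f)$ therefore has local sections. All the assertions follow.
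\end{proof}

\section{Microdifferential algebroids}\label{se:results}

An $\she$-algebroid is an algebroid on $X$ whose sheaves of endomorphisms are $\she$-algebras. A stack of twisted $\she$-modules is a linear stack on $X$ which is locally equivalent to $\Mod(\shb)$, for $\she$-algebras $\shb$. Contact transformations can be locally quantized \cite{SKK73}; that is, any two $\she$-algebras are locally isomorphic. These definitions therefore agree with those of the Introduction. Of Kashiwara's $\stke_X$ \cite{Kas96} we only use that it is an $\she$-algebroid.

\subsection{Objects of rank one}

Let $\stkm$ be a stack of twisted $\she$-modules. Say that an object of $\stkm$ has \emph{rank one} if, locally, there are an $\she$-algebra $\shb$ and an equivalence $\stkm\approx\Mod(\shb)$ under which it corresponds to $\shb$. These objects form a full substack $\stkm_1$. By its definition, any equivalence $\stkm\approx\stkm'$ restricts to an equivalence $\stkm_1\approx\stkm'_1$.

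\begin{proposition}\label{pr:rankone}
The stack $\stkm_1^\op$ is an $\she$-algebroid, and $\stkm\approx\Mod(\stkm_1^\op)$. For an $\she$-algebroid $\stka$, the Yoneda functor is an equivalence $\stka^\op\approx\Mod(\stka)_1$.
\end{proposition}

\begin{proof}
Objects of rank one exist locally, and their endomorphisms in $\stkm^\op$ form $\she$-algebras. We must show that two of them are isomorphic near any point $p$. We may assume that $\stkm=\Mod(\shb)$ and that one of them is $\shb$. Call the other $\shn$.

The sheaf-valued functor $\shHom_\shb(\shn,\cdot)$ is faithful, since under a suitable local equivalence it becomes the forgetful functor. Let $\shi\subset\shb$ be the image of the evaluation map $\shHom_\shb(\shn,\shb)\otimes_\C\shn\to\shb$. The projection $\shb\to\shb/\shi$ is sent to zero by $\shHom_\shb(\shn,\cdot)$, so $\shi=\shb$. Hence there are a germ $v\colon\shn\to\shb$ at $p$ and an element $e\in\shn_p$ with $v(e)\ne0$. The germ $u\colon\shb\to\shn$, $b\mapsto be$, satisfies $vu\ne0$. Proposition~\ref{pr:rigid}, applied in $\stkm^\op$ with the roles of $u$ and $v$ exchanged, gives $\shn\simeq\shb$ near $p$. So $\stkm_1^\op$ is an $\she$-algebroid.

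The functor $\stkm\to\Mod(\stkm_1^\op)$, $\shn\mapsto\shHom(\cdot,\shn)$, is locally the functor $\shHom_\shb(\shb,\cdot)$ from $\Mod(\shb)$ to itself. It is thus an equivalence. Finally, $h\colon\stka^\op\to\Mod(\stka)_1$ is a fully faithful functor between algebroids.
\end{proof}

\begin{theorem}[\cite{DP15}]\label{thm:morita}
\leavevmode
\begin{itemize}
\item[(i)] For $\she$-algebroids $\stka$ and $\stkb$, one has $\stka\approx\stkb$ if and only if $\Mod(\stka)\approx\Mod(\stkb)$.
\item[(ii)] Each stack of twisted $\she$-modules is equivalent to $\Mod(\stka)$ for some $\she$-algebroid $\stka$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:rankone}, the constructions $\stka\mapsto\Mod(\stka)$ and $\stkm\mapsto\stkm_1^\op$ are mutually inverse on equivalence classes.
\end{proof}

\subsection{Symbols of auto-equivalences}

Let $F$ be an auto-equivalence of $\stke_X|_U$. We attach to it a $\C^\times$-torsor $T(F)$ on $\gamma^{-1}(U)$.

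Choose locally an object $\alpha$, and set $\sha=\shEnd(\alpha)$. A local isomorphism $u\colon\alpha\to F\alpha$ defines an automorphism $f_u(b)=u^{-1}F(b)u$ of $\sha$. Any other choice is of the form $ua$ with $a\in\sha^\times$, and $f_{ua}=\ad(a^{-1})\circ f_u$. By Lemma~\ref{le:S}, $S(f_{ua})=\sigma(a)^{-1}S(f_u)$. We let $T(F)$ be the sheaf of expressions
\[
u\otimes s\quad\text{with } s\in S(f_u),\qquad\text{subject to}\quad ua\otimes s=u\otimes\sigma(a)s.
\]
Each choice of $u$ identifies $T(F)$ with the torsor $S(f_u)$.

This does not depend on $\alpha$. An isomorphism $v\colon\alpha\to\alpha'$ identifies the two constructions by $u\otimes s\mapsto F(v)uv^{-1}\otimes s$, compatibly with composition. If $v$ is an automorphism of $\alpha$, this map is the identity, because $F(v)uv^{-1}=u\,f_u(v)v^{-1}$ and $\sigma(f_u(v)v^{-1})=1$ by Lemma~\ref{le:symbol}. The identification is therefore independent of $v$, and the local torsors patch.

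An isomorphism $\tau\colon F\to F'$ acts by $u\otimes s\mapsto\tau_\alpha u\otimes s$. For a second auto-equivalence $G$ and $w\colon\alpha\isoto G\alpha$, the isomorphism $F(w)u\colon\alpha\to FG\alpha$ satisfies $f_{F(w)u}=f_uf_w$. We can thus define a product
\[
T(F)\times T(G)\to T(FG),\qquad (u\otimes s,\,w\otimes t)\mapsto F(w)u\otimes st.
\]
It respects the relations, since $F(wb)ua=F(w)u\,f_u(b)a$ and $\sigma(f_u(b)a)=\sigma(a)\sigma(b)$. It commutes with changes of $\alpha$ and is associative, because $F$ respects composition. It is natural in $G$ for the same reason, and natural in $F$ because $\tau_{G\alpha}F(w)=F'(w)\tau_\alpha$. Lastly, $T(\id)$ is trivialized by $1\otimes1$. So $T$ is a monoidal functor.

\begin{proposition}\label{pr:T}
The functor $T\colon\Aut(\stke_X)\to\gamma_*\Tors_Y$ is an equivalence of stacks of $2$-groups.
\end{proposition}

\begin{proof}
The statement is local on $X$. Fix a point $p$, an object $\alpha$ near $p$, and a chart of $\shEnd(\alpha)$ centered at $p$. Over a small ball $V$ around $p$, the function $\xi_1$ identifies $\gamma^{-1}(V)$ with $V\times\C^\times$.

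A $\C^\times$-torsor on $V\times\C^\times$ is determined up to isomorphism by its monodromy. The auto-equivalence induced by $\theta_\lambda$ is sent to $S(\theta_\lambda)$, whose monodromy $e^{2\pi i\lambda}$ can be any element of $\C^\times$. So $T$ is locally essentially surjective.

Since $T$ is monoidal and all objects are invertible, full faithfulness amounts to the bijectivity of
\[
\shIsom(\id,F)_p\to(\gamma_*T(F))_p,\qquad\tau\mapsto\tau_\alpha\otimes1,
\]
for every $F$. The source is the set of germs $u\colon\alpha\isoto F\alpha$ with $f_u=\id$. The map is $\C^\times$-equivariant, and each side is empty or a single free orbit. For the source this holds because the center of $\she$ is $\C$, and for the target because $\gamma^{-1}(V)$ is connected. It remains to show that the source is non-empty if the target is. By Proposition~\ref{pr:normal} we can choose $u$ with $f_u=\theta_\lambda$. A section of $T(F)$ over some $\gamma^{-1}(V)$ then gives a single-valued branch of $\xi_1^\lambda$. Hence $\lambda\in\Z$, and $uD_1^\lambda$ belongs to the source.
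\end{proof}

\subsection{Classification results}

\begin{theorem}[\cite{DP15}]\label{thm:class}
\leavevmode
\begin{itemize}
\item[(iii)] The equivalence classes of $\she$-algebroids on $X$, and likewise their Morita classes, are in canonical bijection with $H^2(Y;\C^\times)$. The class of $\stke_X$ corresponds to the unit.
\item[(iv)] The group of isomorphism classes of invertible $\stke_X$-bimodules is canonically isomorphic to $H^1(Y;\C^\times)$.
\end{itemize}
\end{theorem}

\begin{proof}
(iii) For each open cover $\shu$ of $X$, Proposition~\ref{pr:T} gives a bijection of pointed sets
\[
H^1(\shu;\Aut(\stke_X))\simeq H^1(\shu;\gamma_*\Tors_Y)=H^1(\gamma^{-1}\shu;\Tors_Y),
\]
compatible with refinement. By Proposition~\ref{pr:glue}, the left side consists of the classes of $\she$-algebroids equivalent to $\stke_X$ on each $U_i$. The right side consists of the classes in $H^2(Y;\C^\times)$ which are trivial on each $\gamma^{-1}(U_i)$. Every $\she$-algebroid occurs on the left for some $\shu$. Every cohomology class occurs on the right when the $U_i$ are small balls, since $\gamma^{-1}(U_i)$ then has the homotopy type of a circle. Passing to the limit over $\shu$ gives the bijection. Morita classes are the same as equivalence classes by Theorem~\ref{thm:morita}.

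\smallskip
(iv) To an auto-equivalence $F$ of $\stke_X$ associate the bimodule $\shp_F\colon\alpha\mapsto h(F\alpha)$. By \eqref{eq:tensor} one has $\shp_F\otimes_{\stke_X}\shp_G\simeq\shp_{FG}$, so $\shp_F$ is invertible. As $h$ is fully faithful, $\shp_F$ determines $F$ up to isomorphism.

Conversely, let $\shp$ be an invertible bimodule. Then $\shp\otimes_{\stke_X}(\cdot)$ is an auto-equivalence of $\Mod(\stke_X)$, and it restricts to one of $\Mod(\stke_X)_1$. By Proposition~\ref{pr:rankone} it comes there from an auto-equivalence $F$ of $\stke_X$. That is, $\shp\otimes_{\stke_X}h(\alpha)\simeq h(F\alpha)$ naturally in $\alpha$, and \eqref{eq:tensor} gives $\shp\simeq\shp_F$.

The group in (iv) is therefore the group of isomorphism classes of auto-equivalences of $\stke_X$. By Proposition~\ref{pr:T} this is the group of isomorphism classes of $\C^\times$-torsors on $Y$, which is $H^1(Y;\C^\times)$.
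\end{proof}

\begin{remark}
Both correspondences are explicit. The class of $\shp_F$ is that of the torsor $T(F)$. For (iii), take for instance $X=P^*M$, and let $\stka$ be glued from copies of the sheaf of microdifferential operators by automorphisms $f_{ij}$ and invertible operators $a_{ijk}$, with $f_{ij}f_{jk}=\ad(a_{ijk})f_{ik}$. On a sufficiently fine cover of $Y$, choose solutions $s_{ij}$ of \eqref{eq:S} for the $f_{ij}$. The class of $\stka$ is represented by the locally constant cocycle
\[
s_{ij}\,s_{jk}\,s_{ik}^{-1}\,\sigma(a_{ijk})^{-1}.
\]
\end{remark}

\appendix

\section{The formal norm}\label{se:norm}

The inequality \eqref{eq:norm} is due to Boutet de Monvel and Kr\'ee \cite{BK67}. We include the computation for completeness.

Apply $\partial_x^\mu\partial_\xi^\nu$ to the component of degree $m+l-k$ of $PQ$. By \eqref{eq:leibniz}, the result is the sum of the terms
\[
\frac1{\rho!}\binom{\mu}{\mu'}\binom{\nu}{\nu''}\;
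\partial_x^{\mu'}\partial_\xi^{\nu'+\rho}p_{m-k'}\cdot
\partial_x^{\mu''+\rho}\partial_\xi^{\nu''}q_{l-k''},
\]
where $\mu=\mu'+\mu''$, $\nu=\nu'+\nu''$, $k=k'+k''+r$ and $r=|\rho|$. The two derivatives correspond to a term of $\|P\|_m$ and a term of $\|Q\|_l$, and the powers of $\varepsilon$ match. The contribution to $\|PQ\|_{m+l}$ is at most the product of these two terms, multiplied by
\[
\frac{r!}{2\,(2n)^r\rho!}\cdot
\frac{\dfrac{k!}{k'!\,k''!\,r!}\dbinom{\mu}{\mu'}\dbinom{\nu}{\nu''}}
{\dbinom{|\mu|+k}{|\mu'|+k'}\dbinom{|\nu|+k}{|\nu''|+k''}}.
\]
The second fraction is at most $1$. Indeed, the two factors of its denominator are at least $\binom{\mu}{\mu'}\binom{k}{k'}$ and $\binom{\nu}{\nu''}\binom{k}{k''}$, and $\binom{k}{k'}\binom{k}{k''}\ge k!/(k'!\,k''!\,r!)$. A given pair of terms occurs at most once for each $\rho$, and
\[
\sum_{\rho\in\mathbb N^n}\frac{|\rho|!}{2\,(2n)^{|\rho|}\rho!}=\frac12\sum_{r\ge0}2^{-r}=1.
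\]
This proves \eqref{eq:norm}.

\begin{thebibliography}{SKK73}

\bibitem[Bou99]{Bou99} L. Boutet de Monvel, \emph{Complex star algebras}, Math. Phys. Anal. Geom. \textbf{2} (1999), 113--139.

\bibitem[BK67]{BK67} L. Boutet de Monvel and P. Kr\'ee, \emph{Pseudo-differential operators and Gevrey classes}, Ann. Inst. Fourier \textbf{17} (1967), 295--323.

\bibitem[Bre94]{Bre94} L. Breen, \emph{On the classification of $2$-gerbes and $2$-stacks}, Ast\'erisque \textbf{225} (1994).

\bibitem[DP15]{DP15} A. D'Agnolo and P. Polesello, \emph{Morita classes of microdifferential algebroids}, Publ. Res. Inst. Math. Sci. \textbf{51} (2015); arXiv:1112.5005.

\bibitem[DS76]{DS76} J. J. Duistermaat and I. M. Singer, \emph{Order-preserving isomorphisms between algebras of pseudo-differential operators}, Comm. Pure Appl. Math. \textbf{29} (1976), 39--47.

\bibitem[Gir71]{Gir71} J. Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren Math. Wiss. 179, Springer, 1971.

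\bibitem[Kas96]{Kas96} M. Kashiwara, \emph{Quantization of contact manifolds}, Publ. Res. Inst. Math. Sci. \textbf{32} (1996), 1--7.

\bibitem[Kas03]{Kas03} M. Kashiwara, \emph{$D$-modules and microlocal calculus}, Transl. Math. Monogr. 217, Amer. Math. Soc., 2003.

\bibitem[KS06]{KS06} M. Kashiwara and P. Schapira, \emph{Categories and sheaves}, Grundlehren Math. Wiss. 332, Springer, 2006.

\bibitem[Kon01]{Kon01} M. Kontsevich, \emph{Deformation quantization of algebraic varieties}, Lett. Math. Phys. \textbf{56} (2001), 271--294.

\bibitem[Los18]{Los18} I. Losev, \emph{Harish-Chandra bimodules over quantized symplectic singularities}, arXiv:1810.07625.

\bibitem[Pol15]{Pol15} P. Polesello, \emph{On quantizations of complex contact manifolds}, Adv. Math. \textbf{268} (2015); arXiv:1211.4820.

\bibitem[SKK73]{SKK73} M. Sato, T. Kawai and M. Kashiwara, \emph{Microfunctions and pseudo-differential equations}, in: Hyperfunctions and pseudo-differential equations, Lecture Notes in Math. 287, Springer, 1973, 265--529.

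\bibitem[Sch85]{Sch85} P. Schapira, \emph{Microdifferential systems in the complex domain}, Grundlehren Math. Wiss. 269, Springer, 1985.

\end{thebibliography}

\end{document}
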